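# Stationary Utility without Strong Time Perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a stationary preference over infinite consumption programs always be represented so that postponement strictly shrinks utility differences? In 1964, Koopmans, Diamond and Williamson proved that one can keep these differences from growing, and conjectured that one can make them shrink. We disprove this conjecture.

We also characterize the preferences for which the conjecture holds, and we determine the best possible rate of shrinking. Both answers refer only to the preference order. For smooth aggregators, we express them through periodic programs and show that the conjecture holds generically.

## 1. Introduction

This paper concerns preferences over infinite sequences of consumption bundles, one bundle per period. Such sequences are called *programs*. A preference is given by a *utility function* $U$, which assigns a real number to each program. Only the order of these numbers matters, so $U$ may be composed with any strictly increasing function. We call this a change of *scale*.

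A program $\xi$ can be *postponed* by inserting a bundle $a$ in front of it. A preference is *stationary* if postponing two programs by the same bundle does not change their ranking. Koopmans [Koo60] showed that stationarity, together with four other postulates, forces a recursion
$$U(a\xi)=V\big(u(a),U(\xi)\big).$$
Here $u(a)$ is the immediate utility of $a$, and $V$ is called the *aggregator*. The usual discounted sum with factor $b$ corresponds to $V(u,x)=(1-b)u+bx$.

None of the postulates mentions discounting, and one may ask whether they imply it. Koopmans, Diamond and Williamson [KDW64] made this question precise. A utility function has *strong time perspective* if
$$U(a\xi)-U(a\eta)<U(\xi)-U(\eta)$$
for every bundle $a$, whenever $\xi$ is strictly better than $\eta$. It has *weak time perspective* if the non-strict inequality holds. By adapting the construction of Haar measure, they proved that the postulates give weak time perspective in some scale, possibly an unbounded one. They conjectured that the same is true for strong time perspective. To our knowledge, the conjecture has remained open.

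Later work on recursive utility usually imposes discounting as a separate assumption. For instance, Lucas and Stokey [LS84] require $V$ to be Lipschitz in its second argument with a constant below 1. See [BB97] for this theory, and [MM10, Wer24] for other sufficient conditions, based on concavity or on changes of scale.

The closest mathematical results concern iterated function systems. Take finitely many continuous self-maps of a compact metric space such that long compositions have small images. Then all these maps strictly decrease distances in a suitable metric [BKN+15, MM15]. On the line, for non-decreasing maps, the metric can be made compatible with the order [Koz23, Section 5]. In general one cannot obtain a contraction constant below 1 [Kam04]. These results do not decide the conjecture, because utility differences must *add up* along the line, and distances need not.

Our main result is that the conjecture is false. The counterexample, given in Section 3, has a single commodity and an infinitely differentiable aggregator. Its utility function is continuous in the product topology. The obstruction is an irrational rotation, which we place inside the aggregator.

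We then determine what remains true.

- *The best rate.* Let $N_n$ be the least number of $n$-period plans such that every program is indifferent to a program starting with one of them. In Section 4 we show that the smallest Lipschitz constant of the aggregator, over all scales, equals $\beta=\lim N_n^{-1/n}$. Thus the discounting assumption of Lucas and Stokey can be met exactly when $N_n$ grows exponentially.
- *A characterization.* In Section 5 we show that strong time perspective is attainable if and only if no interval of utilities can be rebuilt from its postponed image with arbitrarily small waste.
- *Smooth aggregators.* In Section 6 we restate both answers in terms of discount factors along periodic programs. We deduce that $\beta<1$ for an open and dense set of smooth aggregators.

Finally, Section 7 gives a second counterexample, whose aggregator is a rational function. It also shows that unbounded scales cannot be avoided in the theorem on weak time perspective.

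## 2. Preliminaries

### 2.1. Notation

An *interval* is a compact interval of positive length, unless it is explicitly written otherwise. It is *inner* if it lies in $(0,1)$. For $I=[x,y]$ and a function $\varphi$, we write $|I|=y-x$ and $|I|_\varphi=\varphi(y)-\varphi(x)$.

The set of infinite sequences over $X$ is $X^\omega$. Finite sequences are called *words*, and their entries are *letters*. The length of a word $w$ is $|w|$. By $w^n$ and $w^\omega$ we denote its $n$-fold and its infinite repetition.

Given a function $V(u,x)$, we set
$$f_u(x)=V(u,x),\qquad f_{u_1\ldots u_n}=f_{u_1}\circ\dots\circ f_{u_n}.$$
The empty word gives the identity.

### 2.2. Stationary preferences and aggregators

Let $X$ be a bounded convex set of bundles in a Euclidean space. The postulates of [Koo60, KDW64] on $U\colon X^\omega\to\mathbb R$ are as follows.

- **(P1)** $U$ is continuous in the supremum metric, uniformly on each indifference class.
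- **(P2)** $U(a\xi)>U(b\xi)$ for some $a,b,\xi$.
- **(P3)** The ranking of $a\xi$ and $b\xi$ does not depend on $\xi$. The ranking of $a\xi$ and $a\eta$ does not depend on $a$.
- **(P4)** The programs $a\xi,a\eta$ are ranked in the same way as $\xi,\eta$.
- **(P5)** There is a best program and a worst program.

Best and worst programs are called *extreme*.

**Definition 2.1.** An *aggregator* is a continuous function $V\colon[0,1]^2\to[0,1]$, strictly increasing in each argument, such that $V(0,0)=0$, $V(1,1)=1$, and $f_w$ has exactly one fixed point $p_w$ for every non-empty word $w$ over $[0,1]$.

The following representation is established in [Koo60, KDW64]. Suppose that $U$ satisfies (P1)–(P5), and normalize its range to $[0,1]$. Then $U(a\xi)=V(u(a),U(\xi))$ for some aggregator $V$ and some continuous surjection $u\colon X\to[0,1]$. Our positive results use only Definition 2.1, so they apply to all such preferences.

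For counterexamples, we have to go from $V$ to $U$. We use the standard coding by nested images, as in [Koz23, Section 6].

**Lemma 2.2.** *Let $A,K$ be intervals, and let $V\colon A\times K\to K$ be continuous and strictly increasing in each argument. Assume that there are no sequences $u_n\in A$ and $a_n,b_n\in K$ with*
$$a_n<b_n,\qquad a_n=V(u_n,a_{n+1}),\qquad b_n=V(u_n,b_{n+1})\qquad\text{for all }n\ge1. \tag{2.1}$$
*Then there is a function $U\colon A^\omega\to K$ with $U(u\xi)=V(u,U(\xi))$ which is continuous in the product topology and satisfies (P1)–(P5). For non-empty $w$, the only fixed point of $f_w$ is $U(w^\omega)$.*

*Proof.* Take $\xi=u_1u_2\ldots$, and let $a_n\le b_n$ be the endpoints of the nested intersection $\bigcap_{m\ge n}f_{u_n\ldots u_m}(K)$. By continuity, they satisfy the two equalities in (2.1). If $a_1<b_1$, then $a_n<b_n$ for all $n$, which is excluded. So we can set $U(\xi)=a_1=b_1$, and the recursion holds.

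All programs starting with $u_1\ldots u_m$ have their utilities in $f_{u_1\ldots u_m}(K)$. The length of this interval tends to 0, so $U$ is continuous in the product topology. Compactness of $A^\omega$ gives (P1) and (P5). Strict monotonicity of $V$ gives (P2)–(P4). Finally, $U(w^\omega)$ is fixed by $f_w$, and every fixed point lies in $\bigcap_n f_{w^n}(K)=\{U(w^\omega)\}$. ∎

### 2.3. Scales

Fix an aggregator $V$. Each $f_u$ maps inner intervals to inner intervals.

**Definition 2.3.** A *scale* is a continuous strictly increasing function $\varphi\colon(0,1)\to\mathbb R$. For $\gamma\in(0,1]$, it is a *$\gamma$-scale* if
$$|f_u(I)|_\varphi\le\gamma|I|_\varphi$$
for all $u\in[0,1]$ and all inner intervals $I$. A 1-scale is called *weak*. A scale is *strong* if $|f_u(I)|_\varphi<|I|_\varphi$ for all such $u$ and $I$.

We leave out the endpoints because extreme programs may receive infinite utility. The theorem of [KDW64] says that a weak scale exists, and the conjecture asks for a strong one.

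We will need two elementary facts.

**Lemma 2.4.**

**(a)** *For every inner interval $C$ there is $L\ge1$ with $f_{0^L}(1)<\min C$ and $f_{1^L}(0)>\max C$. For this $L$, and for all $z\in[0,1]$ and $y\in C$, some word $w$ of length $L$ satisfies $f_w(z)=y$.*

**(b)** *For any inner intervals $I,J$, finitely many intervals of the form $f_w(J)$ cover $I$.*

*Proof.* The sequence $f_{0^n}(1)$ decreases to a fixed point of $f_0$, that is, to 0. Likewise, $f_{1^n}(0)$ increases to 1. This gives $L$. For the rest of (a), apply the intermediate value theorem to $u\mapsto f_{u^L}(z)$.

By (a), the midpoint of $J$ can be sent to any point of $I$. So the interiors of the intervals $f_w(J)$ cover $I$, and (b) follows by compactness. ∎

**Lemma 2.5.** *Let $\gamma\in(0,1]$, and let $\mu$ be a function from inner intervals to $[0,\infty)$, not identically zero. Assume that $\mu([x,z])=\mu([x,y])+\mu([y,z])$ for all $x<y<z$, and that $\mu(f_u(I))\le\gamma\mu(I)$ for all $u,I$. Then $\mu(I)=|I|_\varphi$ for a $\gamma$-scale $\varphi$.*

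*Proof.* Additivity gives a non-decreasing $\varphi$ with $\mu(I)=|I|_\varphi$. If $\mu$ vanished on one interval, it would vanish on all of them by Lemma 2.4(b). So $\varphi$ is strictly increasing.

Let $j(x)=\varphi(x+)-\varphi(x-)$. Shrinking an interval around $x$, we get $j(f_u(x))\le j(x)$. Suppose that $j(z)>0$. Since $f_0(z)<z<f_1(z)$, every $x$ close to $z$ satisfies $f_u(x)=z$ for some $u$. Hence $j(x)>0$ for uncountably many $x$, which is impossible for a monotone function. So $\varphi$ is continuous. ∎

## 3. The Main Result and the Rotation Argument

**Theorem 3.1.** *There is a function $U\colon[-2,2]^\omega\to\mathbb R$ satisfying (P1)–(P5) such that no utility function for the same preference has strong time perspective, even on non-extreme programs. Moreover, $U$ is continuous in the product topology, and its aggregator is infinitely differentiable with positive partial derivatives.*

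The theorem excludes discontinuous and unbounded utility functions as well.

We start with the construction. Put $p=1$ and $q=-\sqrt2$, and consider two segments in the plane:
$$Z=\big(\{p\}\times[q,0]\big)\cup\big(\{q\}\times[0,p]\big).$$
Choose a $C^\infty$ function $G\colon\mathbb R^2\to[0,1]$ which vanishes exactly on $Z$ and equals 1 outside $(-2,2)^2$. Such a function exists for any compact subset of this square. Take $\varepsilon\in(0,1)$ with $2\varepsilon\max|\partial_1G|<1$, and define
$$V(u,x)=u+\int_0^x\big(1-\varepsilon G(u,s)\big)\,ds.$$

We have $1-\varepsilon\le\partial_2V\le1$. Since $\partial_1G(u,s)=0$ for $|s|\ge2$, we also have $\partial_1V\ge1-2\varepsilon\max|\partial_1G|>0$. The maps $f_{\pm2}(x)=\pm2+(1-\varepsilon)x$ fix the points $\pm2/\varepsilon$. Therefore $V$ maps $A\times K$ to $K$, where
$$A=[-2,2],\qquad K=[-2/\varepsilon,2/\varepsilon].$$
In this section we do not rescale $A$ and $K$ to $[0,1]$. By the choice of $Z$,
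$$f_p(x)=x+p\ \text{ on }[q,0],\qquad f_q(x)=x+q\ \text{ on }[0,p]. \tag{3.1}$$

These two translations form a rotation of a circle of length $p-q$. The rotation preserves length. However, it is irrational, so it eventually carries every interval across the point 0, where neither translation applies to the whole interval. This is the reason for the following claim.

**Claim 3.2.** *The function $V$ satisfies the assumption of Lemma 2.2.*

We first derive the theorem from it.

*Proof of Theorem 3.1.* Take $U$ from Lemma 2.2, and let $\zeta=0^\omega$. Since $V(0,0)=0$, we have $U(\zeta)=0$. By (3.1),
$$U(p\zeta)=p,\qquad U(q\zeta)=q,\qquad U(pq\zeta)=U(qp\zeta)=p+q.$$
None of these five programs is extreme.

Suppose that $W$ represents the same preference and has strong time perspective. Postpone the pair $\zeta\succ q\zeta$ by $p$, and the pair $p\zeta\succ\zeta$ by $q$. We obtain
$$W(p\zeta)-W(pq\zeta)<W(\zeta)-W(q\zeta),$$
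$$W(qp\zeta)-W(q\zeta)<W(p\zeta)-W(\zeta).$$
The programs $pq\zeta$ and $qp\zeta$ are indifferent. Hence the sum of these inequalities reads $W(p\zeta)-W(q\zeta)<W(p\zeta)-W(q\zeta)$, a contradiction. ∎

*Proof of Claim 3.2.* Suppose that sequences as in (2.1) exist. All maps $f_u$ are 1-Lipschitz, so $b_n-a_n$ is non-decreasing in $n$. It is also bounded, and thus has a limit $\ell>0$.

By a diagonal argument, there are $n_k\to\infty$ such that for each $j\ge1$ the pair $(u_{n_k+j},a_{n_k+j})$ converges to some $(v_j,c_j)$. Set $C_j=[c_j,c_j+\ell]$. Then $f_{v_j}(C_{j+1})=C_j$.

These two intervals have the same length, so $G(v_j,\cdot)$ vanishes on $C_{j+1}$. Hence either $v_j=p$ and $C_{j+1}\subseteq[q,0]$, or $v_j=q$ and $C_{j+1}\subseteq[0,p]$. Let $m_j$ be the midpoint of $C_j$. In both cases, $m_{j+1}$ is at distance at least $\ell/2$ from $(p-q)\mathbb Z$. In both cases, (3.1) also gives
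$$m_{j+1}\equiv m_j-p\pmod{p-q}.$$
But $p/(p-q)=\sqrt2-1$ is irrational, so the sequence $m_2,m_3,\ldots$ is dense modulo $p-q$. This is a contradiction. ∎

**Remark 3.3.** Adding the two inequalities is the known way to pass from time perspective to impatience [KDW64]. In our example it is strict impatience that fails. Relative to a constant program, a gain followed by a loss is exactly as good as the loss followed by the gain.

**Remark 3.4.** By [Koz23, Section 5], both $f_p$ and $f_q$ strictly decrease distances in some continuous metric on $K$ compatible with the order. Theorem 3.1 shows that no such metric is additive along the line.

## 4. Covering Argument

From now on $V$ is an aggregator in the sense of Definition 2.1. In this section we find all $\gamma$ for which a $\gamma$-scale exists.

For an interval $I\subseteq[0,1]$ and $n\ge0$, let $N_n(I)$ be the least number of intervals $f_w([0,1])$ with $|w|=n$ that cover $I$. Put $N_n=N_n([0,1])$. The interval $f_w([0,1])$ consists of the utilities of all programs that start with $w$. So $N_n$ is the number from the introduction, and it depends only on the preference.

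These numbers are finite. Indeed, every $x\in[0,1]$ is fixed by some $f_u$, because $f_0(x)\le x\le f_1(x)$. Then $f_u([0,1])$ is a neighborhood of $x$ in $[0,1]$, and compactness gives $N_1<\infty$. Applying maps to covers, we get
$$N_{n+m}\le N_nN_m,\qquad N_{n+1}(f_u(I))\le N_n(I). \tag{4.1}$$

**Definition 4.1.** The *ordinal discount factor* of $V$ is $\beta=\lim_{n\to\infty}N_n^{-1/n}$.

By Fekete's lemma, the limit exists, lies in $(0,1]$, and satisfies $N_n\ge\beta^{-n}$ for all $n$. For the discounted sum with factor $b$, we have $N_n=\lceil b^{-n}\rceil$ and $\beta=b$.

**Theorem 4.2.** *For $\gamma\in(0,1]$, a $\gamma$-scale exists if and only if $\gamma\ge\beta$. Every $\gamma$-scale with $\gamma<1$ is bounded.*

In particular, the conjecture holds whenever $N_n$ grows exponentially. The case $\gamma=1$ is the theorem of [KDW64], and for completeness we include a version of their Haar measure argument. For $\beta<1$ we normalize a generating function at its radius of convergence. This device is familiar from the theory of a single interval map [MT88, BR19].

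Both cases rest on one lemma. Fix $J=[f_0(1/2),f_1(1/2)]$.

**Lemma 4.3.** *Let $\gamma\in(0,1]$ and $c\ge0$. Let $M_k$ be functions from inner intervals to $[0,\infty)$ such that $M_k(J)\to\infty$ and:*

- **(a)** *$M_k(I)\le\sum_iM_k(I_i)$ for every finite cover of $I$ by inner intervals $I_i$;*
- **(b)** *$M_k([x,y])+M_k([y,z])\le M_k([x,z])+c$ for all $x<y<z$;*
- **(c)** *$M_k(f_u(I))\le\gamma M_k(I)+c$ for all $u,I$.*

*Then a $\gamma$-scale exists.*

*Proof.* By Lemma 2.4(b), (a) and (c), the sequence $M_k(I)/M_k(J)$ is eventually bounded for each $I$. Let $\mu(I)$ be its limit along a fixed non-principal ultrafilter. Then $\mu(J)=1$. By (a) and (b), $\mu$ is additive, and by (c), $\mu(f_u(I))\le\gamma\mu(I)$. Now apply Lemma 2.5. ∎

Note that covering numbers with respect to any family of intervals satisfy (a), and satisfy (b) with $c=2$. Indeed, among three intervals with a common point, one lies in the union of the other two. So at most two members of a smallest cover of $[x,z]$ contain $y$, and no other member meets both $[x,y]$ and $[y,z]$.

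*Proof of Theorem 4.2.* The interval $f_{0^j}(J)$ contains $[f_{0^{j+1}}(1/2),f_{0^j}(1/2)]$, and similarly for the letter 1. Hence, for every $n$,
$$[0,1]=f_{0^n}([0,1])\cup f_{1^n}([0,1])\cup\bigcup_{0\le j<n}\big(f_{0^j}(J)\cup f_{1^j}(J)\big). \tag{4.2}$$
The first two sets shrink to $\{0\}$ and $\{1\}$ as $n\to\infty$.

**Necessity and boundedness.** There is nothing to prove for $\gamma=1$. Let $\varphi$ be a $\gamma$-scale with $\gamma<1$. By (4.2), its range has length at most $2|J|_\varphi/(1-\gamma)$. So $\varphi$ extends continuously to $[0,1]$, and the defining inequality extends with it. Thus
$$|f_w([0,1])|_\varphi\le\gamma^{|w|}\,|[0,1]|_\varphi.$$
This gives $N_n\ge\gamma^{-n}$, and so $\beta\le\gamma$.

It remains to construct a $\beta$-scale.

**The case $\beta<1$.** For $0<t<\beta$, let $F_t(I)=\sum_{n\ge0}t^nN_n(I)$. This series converges. By (4.1) and (4.2), we have $N_n\le2+2\sum_{j<n}N_{n-j}(J)$. Together with $N_n\ge\beta^{-n}$, this yields
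$$\frac1{1-t/\beta}\le F_t([0,1])\le\frac{2+2F_t(J)}{1-t}.$$
Since $\beta<1$, it follows that $F_t(J)\to\infty$ as $t\uparrow\beta$. By (4.1), we also have $F_t(f_u(I))\le1+tF_t(I)$. So Lemma 4.3 applies to $M_k=F_{t_k}$, where $t_k\uparrow\beta$, with $\gamma=\beta$ and $c=2/(1-\beta)$.

**The case $\beta=1$.** For $k\ge3$, put $A_k=[\frac12-\frac1k,\frac12+\frac1k]$. Let $M_k(I)$ be the least number of intervals $f_w(A_k)$ that cover $I$, with no restriction on $|w|$. It is finite by Lemma 2.4(b). Conditions (a)–(c) hold with $\gamma=1$ and $c=2$. The sequence $M_k(J)$ is non-decreasing, so we only have to show that it is unbounded.

Suppose that it is bounded. Then there are words $w_k$ such that the lengths of $f_{w_k}(A_k)$ are bounded away from 0. Along a subsequence, these intervals contain a common inner interval $B$. Choose a non-empty word $v$ such that $f_v$ sends the midpoint of $B$ to $1/2$. For large $k$ in the subsequence,
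$$f_{vw_k}(A_k)\supseteq f_v(B)\supseteq A_k.$$
Thus the increasing map $f_{vw_k}$ has a fixed point in $[0,\min A_k]$ and another in $[\max A_k,1]$. This contradicts Definition 2.1. ∎

## 5. Duality Argument

Theorem 4.2 does not say whether a strong scale exists when $\beta=1$. Here we give a condition which is necessary and sufficient for all aggregators. It is in the spirit of Tarski's theorem on invariant measures [Tar38] and of cancellation conditions in measurement theory [Sco64].

**Definition 5.1.** Let $I,J$ be inner intervals and $r,s$ be positive integers. We say that *$r$ copies of $J$ yield $s$ copies of $I$* if there are intervals $J_1,\ldots,J_k\subseteq J$ and possibly empty words $w_1,\ldots,w_k$ such that, apart from finitely many points:

- each point of $J$ lies in at most $r$ of the intervals $J_i$;
- each point of $I$ lies in at least $s$ of the intervals $f_{w_i}(J_i)$.

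Let $\rho(I,J)$ be the infimum of $r/s$ over all such pairs.

In other words, we cut copies of $J$ into pieces, postpone each piece as we wish, and cover copies of $I$ with the results. This involves only postponement and comparison of programs. By Lemma 2.4(b), $\rho(I,J)$ is finite.

**Theorem 5.2.** *A strong scale exists if and only if $\rho(I,f_u(I))>1$ for all $u\in[0,1]$ and all inner intervals $I$.*

The theorem follows at once from the next two statements.

**Proposition 5.3.** *For all inner intervals $I,J$, the number $\rho(I,J)$ is the maximum of $|I|_\varphi/|J|_\varphi$ over all weak scales $\varphi$.*

**Lemma 5.4.** *Assume that for every $u$ and every inner interval $I$, some weak scale $\varphi$ satisfies $|f_u(I)|_\varphi<|I|_\varphi$. Then a strong scale exists.*

*Proof of Lemma 5.4.* Consider the space of triples $(u,x,y)$ with $u\in[0,1]$ and $0<x<y<1$. For each weak scale, the triples on which the inequality for $I=[x,y]$ is strict form an open set. These sets cover the space, so countably many of them do. Let $\varphi_1,\varphi_2,\ldots$ be the corresponding scales.

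After multiplication by positive constants, we have $|\varphi_k|\le2^{-k}$ on $[\frac1{k+2},1-\frac1{k+2}]$. Then $\sum_k\varphi_k$ converges locally uniformly, and it is a strong scale. ∎

*Proof of Proposition 5.3.* Let $\varphi$ be a weak scale. In the setting of Definition 5.1,
$$s|I|_\varphi\le\sum_i|f_{w_i}(J_i)|_\varphi\le\sum_i|J_i|_\varphi\le r|J|_\varphi.$$
So $|I|_\varphi/|J|_\varphi\le\rho(I,J)$. Since weak scales exist, this also shows that $\rho(I,J)>0$. We now construct a weak scale attaining the bound.

Let $E$ be the space of real step functions on $(0,1)$ with compact support. We identify functions that differ at finitely many points. For $g\in E$ and a word $w$, let $w\cdot g$ equal $g\circ f_w^{-1}$ on $f_w((0,1))$, and 0 elsewhere. This is an action by positive linear maps, and $w\cdot\mathbf 1_B=\mathbf 1_{f_w(B)}$ for an inner interval $B$. For $g\ge0$, define
$$R(g)=\Big\{\sum_w w\cdot g_w\ :\ g_w\in E,\ g_w\ge0,\ \sum_wg_w\le g\Big\},$$
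where the sums are finite. The set $R(g)$ contains $0$ and $g$. For $g,g'\ge0$ and $c>0$, we have
$$R(cg)=cR(g),\qquad R(g+g')=R(g)+R(g'),\qquad R(u\cdot g)\subseteq R(g). \tag{5.1}$$
For the inclusion $\subseteq$ in the second identity, split each $g_w$ in the proportions $g/(g+g')$ and $g'/(g+g')$, with $0/0=0$. For the last inclusion, note that if $\sum g_w\le u\cdot g$, then $g_w=u\cdot(g_w\circ f_u)$ and $\sum g_w\circ f_u\le g$.

For arbitrary $g\in E$, put
$$P(g)=\inf\{c>0: g\le g'\text{ for some }g'\in R(c\mathbf 1_J)\}.$$
This number is finite by Lemma 2.4(b), and $P$ is sublinear by (5.1).

We claim that $P(\mathbf 1_I)\ge\rho(I,J)$. Suppose that $\mathbf 1_I\le\sum w\cdot g_w$ and $\sum g_w\le c\mathbf 1_J$, and take any $c'>c$. Round the values of all $g_w$ up to multiples of $1/s$. For large $s$, their sum is still at most $c'\mathbf 1_J$. Each $sg_w$ is now a finite sum of indicators of subintervals of $J$. Hence $\lfloor c's\rfloor$ copies of $J$ yield $s$ copies of $I$, and $\rho(I,J)\le c'$. The claim follows.

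By the Hahn–Banach theorem, there is a linear functional $T\le P$ on $E$ with $T(\mathbf 1_I)=P(\mathbf 1_I)$. It may increase under postponement, so we replace it by
$$\mu(g)=\sup_{g'\in R(g)}T(g')\in[0,\infty],\qquad g\ge0.$$
By (5.1), $\mu$ is additive, hence monotone, and $\mu(u\cdot g)\le\mu(g)$. We have $\mu(\mathbf 1_J)\le1$, because $T\le P\le1$ on $R(\mathbf 1_J)$. By Lemma 2.4(b), $\mu$ is therefore finite on indicators of all inner intervals. Finally, $\mu(\mathbf 1_I)\ge T(\mathbf 1_I)\ge\rho(I,J)>0$.

Lemma 2.5 now gives a weak scale $\varphi$ with $|I|_\varphi\ge\rho(I,J)$ and $|J|_\varphi\le1$. ∎

## 6. Smooth Aggregators

Call an aggregator *smooth* if $\partial_2V$ exists and is continuous and positive on $[0,1]^2$. We give the set of smooth aggregators the topology of uniform convergence of $V$ and $\partial_2V$.

For a non-empty word $w$, the point $p_w$ is the utility of the periodic program $w^\omega$. Let
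$$m(w)=f_w'(p_w).$$
This is the product of the marginal discount factors $\partial_2V$ over one period. For $u\in[0,1]$ and $x\in(0,1)$, let
$$\Lambda(u,x)=\sup\{m(wu): w\text{ is a word with }p_{wu}=x\}.$$
The set on the right is non-empty by Lemma 2.4(a).

**Theorem 6.1.** *For smooth aggregators, the following holds.*

- **(a)** *$\beta=\sup_w m(w)^{1/|w|}$. In particular, $\Lambda\le1$.*
- **(b)** *There is no strong scale if and only if, for some $u$ and some inner interval $I$, we have $\Lambda(u,x)=1$ for almost every $x\in I$.*
- **(c)** *The aggregators with $\beta<1$ form an open and dense set.*

Part (a) is analogous to the Berger–Wang formula for matrices [BW92]. In (b), the set $\{\Lambda=1\}$ plays the role of the Aubry set in weak KAM theory [FS04].

We need two lemmas. The first one will also be used in Section 7, so we state it without smoothness.

**Lemma 6.2.** *Assume that for some $d>0$ we have $|f_u(I)|\ge d|I|$ for all $u,I$. Let $\varphi$ be a weak scale and $C$ be an inner interval. Then there is $c>0$ such that $|I|/c\le|I|_\varphi\le c|I|$ for all intervals $I\subseteq C$.*

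*Proof.* Take $L$ from Lemma 2.4(a), and an integer $r\ge d^{-L}$. For intervals $A,B\subseteq C$, we have
$$|A|\ge r|B|\ \Longrightarrow\ |A|_\varphi\ge|B|_\varphi.$$
Indeed, some word $w$ of length $L$ sends $\min A$ to $\min B$, and then $f_w(A)\supseteq B$.

Given $I\subseteq C$, cut $C$ into $\lceil r|C|/|I|\rceil$ equal pieces. Each has $\varphi$-length at most $|I|_\varphi$, so
$$|C|_\varphi\le\frac{2r|C|}{|I|}\,|I|_\varphi.$$
If $|I|\le|C|/r$, we can also cut $C$ into $\lfloor|C|/(r|I|)\rfloor$ equal pieces. Each has $\varphi$-length at least $|I|_\varphi$, so
$$|C|_\varphi\ge\frac{|C|}{2r|I|}\,|I|_\varphi.$$
The resulting upper bound on $|I|_\varphi$ extends to longer $I$ by additivity. ∎

In the rest of this section, $V$ is smooth and $d=\min\partial_2V$. The second lemma builds scales by taking a weighted supremum over all words. The same idea produces norms in [RS60] and contracting metrics in [BKN+15, MM15, Koz23]. We apply it to derivatives and then integrate, which makes the result additive.

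**Lemma 6.3.** *Let $\gamma\in(0,1]$ satisfy $m(w)\le\gamma^{|w|}$ for all non-empty $w$. Then for each inner interval $C$ there is a constant $c_C$ with*
$$f_w'(x)\le c_C\,\gamma^{|w|}\qquad\text{for all }x\in C\text{ and all }w. \tag{6.1}$$
*Moreover, let $\psi\colon(0,1)\to[0,1]$ be continuous and not identically zero, and put*
$$h(x)=\sup_w\ \gamma^{-|w|}\,\psi(f_w(x))\,f_w'(x),$$
*where $w$ may be empty. Then $h\ge\psi$, the function $h$ is positive and locally bounded, and $h(f_u(x))f_u'(x)\le\gamma h(x)$. Its primitive is a $\gamma$-scale.*

*Proof.* Take $L$ from Lemma 2.4(a). Given $x\in C$ and $w$, choose $v$ of length $L$ with $f_{vw}(x)=x$. Then
$$d^Lf_w'(x)\le m(vw)\le\gamma^{L+|w|}.$$
This proves (6.1), and so $h$ is locally bounded. It is measurable, being lower semicontinuous, and it is positive by Lemma 2.4(a). The empty word gives $h\ge\psi$. Restricting the supremum to words ending in $u$ gives $\gamma^{-1}h(f_u(x))f_u'(x)\le h(x)$. Integration gives the last assertion. ∎

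*Proof of Theorem 6.1(a).* Take a $\beta$-scale from Theorem 4.2. Suppose that $p_w\in(0,1)$. Applying Lemma 6.2 to small intervals around $p_w$, we get
$$m(w)^n=f_{w^n}'(p_w)\le c^2\beta^{n|w|},$$
where $c$ does not depend on $n$. Hence $m(w)\le\beta^{|w|}$.

If $p_w\in\{0,1\}$, then $w$ is a power of the letter 0 or of the letter 1. The point $p_u$ depends continuously on $u$, by its uniqueness, and it lies in $(0,1)$ for $0<u<1$. So $m(0),m(1)\le\beta$ follows by passing to the limit.

Thus $\gamma=\sup_wm(w)^{1/|w|}$ is at most $\beta$. Lemma 6.3 gives a $\gamma$-scale, so $\gamma\ge\beta$ by Theorem 4.2. ∎

*Proof of Theorem 6.1(b).* First assume that $\Lambda(u,x)=1$ almost everywhere on $I$. Let $\varphi$ be a weak scale. By Lemma 6.2, it is locally Lipschitz. For almost every $x\in I$, it is differentiable at both $x$ and $y=f_u(x)$. If $f_w(y)=x$, the definition of a weak scale gives $\varphi'(x)f_w'(y)\le\varphi'(y)$. Multiplying by $f_u'(x)$, we get
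$$\varphi'(x)\,m(wu)\le(\varphi\circ f_u)'(x).$$
Take the supremum over $w$ and integrate over $I$. This gives $|I|_\varphi\le|f_u(I)|_\varphi$, so $\varphi$ is not strong.

Conversely, assume that there are no such $u$ and $I$. Fix any $u$ and $I$. By Lemma 5.4, it is enough to find a weak scale with $|f_u(I)|_\varphi<|I|_\varphi$.

For some $\theta\in(0,1)$, the set $S=\{x\in I:\Lambda(u,x)\le\theta\}$ is not null. Choose $x_0\in S$ such that no neighborhood of $x_0$ meets $S$ in a null set. Fix $\theta'\in(\theta,1)$. We claim that for some open neighborhood $O$ of $x_0$ and all words $w$,
$$x\in S\cap O,\quad f_{wu}(x)\in O\quad\Longrightarrow\quad f_{wu}'(x)\le\theta'. \tag{6.2}$$

Suppose not. Then there are $x_k\in S$ and words $w_k$ with
$$x_k\to x_0,\qquad f_{w_ku}(x_k)\to x_0,\qquad f_{w_ku}'(x_k)>\theta'.$$
If infinitely many $w_k$ have the same length, a subsequence converges to a word $w$. Then $p_{wu}=x_0$ and $m(wu)\ge\theta'$, which contradicts $x_0\in S$.

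So $|w_k|\to\infty$. Choose $L$ with $f_{0^L}(1)<x_0<f_{1^L}(0)$. Write $w_k=v_kw_k'$ with $|v_k|=L$, and put $z_k=f_{w_k'u}(x_k)$. After passing to a subsequence, $(v_k,z_k)\to(v,z)$. Then $f_v(z)=x_0$, so $v$ is neither $0^L$ nor $1^L$.

For a real $t$, let $v[t]$ be obtained by adding $t$ to all letters of $v$ and truncating them to $[0,1]$. By strict monotonicity,
$$f_{v[-t]}(z)<x_0<f_{v[t]}(z)\qquad\text{for every }t>0.$$
By continuity and the intermediate value theorem, there are $t_k\to0$ such that $f_{v_k[t_k]}(z_k)=x_k$ for large $k$. So the word $v_k[t_k]w_k'u$ has the fixed point $x_k$, and
$$\theta\ge\Lambda(u,x_k)\ge\frac{f_{v_k[t_k]}'(z_k)}{f_{v_k}'(z_k)}\,f_{w_ku}'(x_k).$$
The fraction tends to 1, while the last factor exceeds $\theta'$. This contradiction proves (6.2).

Now apply Lemma 6.3 with $\gamma=1$ and with $\psi$ vanishing outside $O$, where $\psi(x_0)=1$. For all $x\in S$ close enough to $x_0$, (6.2) gives
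$$h(f_u(x))f_u'(x)=\sup_w\psi(f_{wu}(x))f_{wu}'(x)\le\theta'<\psi(x)\le h(x).$$
So the inequality $h(f_u(x))f_u'(x)\le h(x)$ is strict on a subset of $I$ of positive measure. The primitive of $h$ is the required scale. ∎

*Proof of Theorem 6.1(c).* **Openness.** Let $\beta<\gamma<1$. By (a), we have $\partial_2V\le\beta$ at $(0,0)$ and at $(1,1)$. These are the only points where $V$ equals 0 or 1. So there is an inner interval $C$ such that $\partial_2V(u,x)\le\gamma$ whenever $V(u,x)\notin C$.

Apply the letters of a word $w$ to a point $x\in[0,1]$, one at a time. Before the first step that lands in $C$, each step has derivative at most $\gamma$. That step has derivative at most $\max\partial_2V$, and the remaining steps are controlled by (6.1). Hence $f_w'(x)\le c\gamma^{|w|}$, where $c$ does not depend on $w$ and $x$.

Therefore, for some $n$ and some $\theta<1$, we have $\max_{|w|=n}\max_xf_w'(x)<\theta$. This inequality persists for all nearby smooth aggregators. For them, $m(w)^n=f_{w^n}'(p_w)\le\theta^{|w|}$ for every non-empty $w$. By (a), their ordinal discount factors are at most $\theta^{1/n}$.

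**Density.** Let $V$ be any smooth aggregator, and take $h$ from Lemma 6.3 with $\gamma=1$ and $\psi=1$. Fix $\delta\in(0,1/2)$. Let $\chi\colon[0,1]\to[0,1]$ be continuous, equal to 1 on $[\delta,1-\delta]$, and equal to 0 at both endpoints. Define
$$\tilde h(x)=\sup_u\ \chi(u)\,h(f_u(x))\,f_u'(x).$$

This positive function is continuous on $(0,1)$. To see this, write it as $\sup_yQ(x,y)h(y)$, where $Q(x,f_u(x))=\chi(u)f_u'(x)$, and $Q(x,y)=0$ if $y\notin[f_0(x),f_1(x)]$. The map $(u,x)\mapsto(x,f_u(x))$ is a homeomorphism onto its image, and $\chi(0)=\chi(1)=0$. So $Q$ is uniformly continuous on $[0,1]^2$. When $x$ ranges over an inner interval, only points $y$ from another inner interval contribute, and $h$ is bounded there. Continuity follows.

Since $\tilde h\le h$, for $u\in[\delta,1-\delta]$ we have
$$\tilde h(f_u(x))f_u'(x)\le h(f_u(x))f_u'(x)\le\tilde h(x).$$
Let $\varphi$ be a primitive of $\tilde h$. For $\tau\in(0,1)$, define
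$$V_{\delta,\tau}(u,x)=\varphi^{-1}\big((1-\tau)\varphi(V(u,x))+\tau\varphi(p_u)\big)$$
on $[\delta,1-\delta]\times[p_\delta,p_{1-\delta}]$. The point $p_u$ is continuous and increasing in $u$. So $V_{\delta,\tau}$ is continuous and strictly increasing in both arguments, and it takes the values $p_\delta$ and $p_{1-\delta}$ at the lowest and the highest corner. In the scale $\varphi$, it is $(1-\tau)$-Lipschitz in $x$.

After affine rescaling to the unit square, we get a smooth aggregator with ordinal discount factor at most $1-\tau$. Since $\varphi$ is a $C^1$ diffeomorphism onto its image, these aggregators approach $V$ when first $\tau\to0$ and then $\delta\to0$. ∎

## 7. Unbounded Scales

The example of Section 3 has a bounded weak scale, namely the one in which it was defined. In general, even this may fail.

**Proposition 7.1.** *The function*
$$V(u,x)=\frac9{98}\left(11x+\frac{(u-2x)^3}{(u+2x)^2}\right),\qquad V(0,0)=0,$$
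*is the aggregator of a preference on $[0,1]^\omega$ that satisfies (P1)–(P5). It has neither a bounded weak scale nor a strong scale.*

*Proof.* The function $V$ is continuous and homogeneous of degree 1, and $V(1,1)=1$. Away from the origin, put $r=(u-2x)/(u+2x)\in[-1,1]$. Then
$$\partial_1V=\tfrac9{98}\,r^2(3-2r),\qquad \partial_2V=\tfrac9{98}\,(11-6r^2-4r^3)\ge\tfrac9{98}.$$
So $V$ is strictly increasing in both arguments. With $\kappa=81/98$ and $\lambda=99/98$, we have
$$f_0(x)=\kappa x,\qquad\text{and}\qquad f_{2x}(x)=\lambda x,\quad f_{2x}'(x)=\lambda\quad\text{for }0<x\le\tfrac12. \tag{7.1}$$

**The postulates hold.** We check the assumption of Lemma 2.2. Suppose that (2.1) holds, and put $s_n=a_n/b_n\in[0,1)$. For $s\in[0,1)$, we have
$$V(u,sb)\ge V(su,sb)=sV(u,b), \tag{7.2}$$
and the inequality is strict if $u>0$. Hence $s_n\ge s_{n+1}$, so $s_n$ converges to some $s<1$.

The sequence $b_n$ is positive and bounded, so $\limsup b_n/b_{n+1}\ge1$. Pass to a subsequence realizing this upper limit, along which $(u_n,b_{n+1})/\max(u_n,b_{n+1})$ converges to some $(u,b)$. By homogeneity, $V(u,b)\ge b$. Since $\max(u,b)=1$ and $V(0,1)=\kappa<1$, we have $u>0$. On the other hand, the identity
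$$V(u_n,s_{n+1}b_{n+1})=s_nV(u_n,b_{n+1})$$
gives $V(u,sb)=sV(u,b)$ in the limit. This contradicts the strictness in (7.2).

**Weak scales are unbounded.** Let $\varphi$ be a weak scale. By Lemma 6.2, it is locally Lipschitz. If it is differentiable at $x\le1/2$ and at $\lambda x$, then (7.1) gives $\lambda\varphi'(\lambda x)\le\varphi'(x)$. By integration,
$$|\lambda I|_\varphi\le|I|_\varphi\qquad\text{for all intervals }I\subseteq(0,\tfrac12]. \tag{7.3}$$
Take $I=[\frac1{2\lambda},\frac12]$. The intervals $\lambda^{-k}I$, $k\ge0$, have disjoint interiors, and each has $\varphi$-length at least $|I|_\varphi$. So $\varphi$ is unbounded.

**No weak scale is strong.** By Dirichlet's approximation theorem, there are positive integers $i,j$ with $\lambda^j\kappa^i$ arbitrarily close to 1. Take $I=[\frac18,\frac14]$. If $\lambda^j\kappa^i\le2$, then (7.3) and (7.1) give
$$|\lambda^j\kappa^iI|_\varphi\le|\kappa^iI|_\varphi\le|f_0(I)|_\varphi.$$
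In the limit, $|I|_\varphi\le|f_0(I)|_\varphi$. ∎

## 8. Discussion

Koopmans' postulates do not imply strong time perspective, even together with smoothness and continuity in the product topology. Which natural additional assumptions do imply it? Theorem 5.2 gives an exact condition, but one would like to compare it with assumptions that are common in applications. For example, does the conjecture hold for convex preferences?

In Section 3, five programs suffice to rule out a strong scale, whereas the argument of Section 7 passes to a limit. Is there a useful class of aggregators in which the failure of strong time perspective always has a finite witness?

Finally, our positive results rely on a continuum of consumption levels, through Lemmas 2.4 and 2.5. We do not know what replaces Theorem 4.2 when there are only finitely many bundles.
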